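\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\fps}[1]{[\![#1]\!]}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\Id}{\operatorname{Id}}

\begin{document}

\title{Quantum moment maps for transitive Lie algebras\\
and the Groenewold--van Hove obstruction}
\author{Claude}
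\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which transitive Lie algebras of Hamiltonians, of finite or
infinite dimension, can be quantised by a star product. Such an algebra
can be quantised if and only if its complexification does not contain two
functions whose Taylor series at a point begin with $x^3$ and $y^3$, where
$x,y$ are linear and $\{x,y\}\ne0$. Thus the obstruction found by
Groenewold is the only one. We prove this for formal power series, and then
globally for analytic functions on a simply connected symplectic manifold.
No invariant connection or polarisation is assumed.

We also give a normal form: every quantisable algebra is assembled from
functions linear in the momenta, quadratic Hamiltonians and a nilpotent
coadjoint orbit.
\end{abstract}

\section{Introduction}

Dirac's rule asks that the Poisson bracket of two observables should become
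their commutator. In deformation quantisation this is the problem of
finding a quantum moment map for a given Lie algebra of functions. It can
be solved when the algebra preserves a symplectic connection. It cannot be
solved for the algebra of all polynomials, because of an identity between
cubics noticed by Groenewold.

We settle the problem here for algebras which act transitively, whatever
their dimension. Such an algebra either contains a copy of Groenewold's
example or can be quantised to all orders, and the $3$-jets of its elements
at one point tell us which. We prove this first for formal power series
(Theorem~\ref{thm:formal}), where it comes with a normal form for the
quantisable algebras, and then on simply connected manifolds
(Theorem~\ref{thm:global}), where the star product can be taken to be
natural. All quantisations are formal in $\nu$ and have complex
coefficients.

\section{Transitive algebras}

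Let $V$ be a finite dimensional complex symplectic vector space and
$\PP(V)=\prod_k S^kV$ the Poisson algebra of formal power series whose
linear terms lie in $V$. We write $W(V)$ for $\PP(V)\fps{\nu}$ with the
Moyal product $a\circ b=\sum_r\frac1{r!}(\frac\nu2)^rP^r(a,b)$, and put
\[
[a,b]_*=\tfrac1\nu(a\circ b-b\circ a)
=\{a,b\}+\tfrac{\nu^2}{24}P^3(a,b)+\cdots .
\]
These spaces are linearly compact for the formal topology. In such spaces,
continuous linear maps take closed subspaces to closed subspaces,
continuous surjections are open, and a decreasing sequence of non-empty
closed affine subspaces has a common point \cite{Guillemin1}.

\begin{definition}
A \textbf{transitive algebra} is a closed Lie subalgebra $L\subset\PP(V)$
which contains the constants and whose linear terms span $V$. A
\textbf{quantisation} of $L$ is a continuous linear map
$\phi\colon L\to W(V)$ such that
\[
\phi(1)=1,\qquad \phi(u)\equiv u \bmod \nu,\qquad
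[\phi(u),\phi(v)]_*=\phi(\{u,v\}).
\]
A \textbf{quantisation modulo $\nu^3$} is a linear map to $W(V)/\nu^3W(V)$,
continuous or not, which satisfies these equations. Two transitive algebras
are \textbf{conjugate} if they correspond under an isomorphism of the
ambient Poisson algebras.
\end{definition}

\begin{remark}\label{rem:darboux}
A Poisson automorphism of $\PP(V)$ is the product of a linear symplectic
map and some $\Exp\{u,\cdot\}$ with $u$ of order at least $3$. It therefore
lifts to $W(V)$, and quantisability is preserved by conjugation. Any
$\nu$-adically complete deformation of $\PP(V)$ without $\nu$-torsion which
induces the given bracket is isomorphic to $W(V)$
\cite[Lemma 1.5]{BezKal}. By the above, the isomorphism can be taken to be
the identity modulo $\nu$.
\end{remark}

For a transitive algebra $L$ we put
\[
\lambda(u)=u(0),\qquad B(u,v)=\lambda(\{u,v\}).
\]
Then $B$ is a $2$-cocycle on $L$ and on $L/\C$. Its kernel $L_0$ is the
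open subalgebra of elements with no linear term. We write $\perp$ for
orthogonality with respect to $B$, so that $(E^\perp)^\perp=E+L_0$ for any
subspace $E$. The cocycle identity shows that the orthogonal of an ideal is
a subalgebra. An ideal contained in $L_0$ consists of constants, since
brackets with $L$ can be used to lower the order of any non-constant series
until a linear term appears.

Let $\bb\subset L$ be a closed subalgebra. A \textbf{realisation} of $\bb$
is a continuous Lie algebra homomorphism $\rho\colon\bb\to\PP(V')$ with
$\rho(u)(0)=\lambda(u)$, whose linear terms span $V'$. Given the other
conditions, the last one says that $\dim V'$ is the rank of $B|_\bb$. The
inclusion of $L$ in $\PP(V)$ is a realisation of $L$.

\begin{lemma}\label{lem:real}
Every closed subalgebra $\bb\subset L$ has a realisation, and any two
differ by an isomorphism of Poisson algebras. If $1\in\bb$ then $\rho(1)=1$
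and $\rho(\bb)$ is a transitive algebra.
\end{lemma}

\begin{proof}
This is the formal coadjoint orbit of $\lambda|_\bb$. Let $\bb_0$ be the
kernel of $B|_\bb$. By the realisation theorem \cite{GuiSte,Blattner},
$\mathcal O=\operatorname{Hom}_{U(\bb_0)}(U(\bb),\C)$ is a power series
algebra on which $\bb$ acts transitively with isotropy $\bb_0$, and any
other such algebra is identified with it by
$f\mapsto(a\mapsto(a\cdot f)(0))$. The cocycle $B$ defines an invariant
symplectic form with Hamiltonians $\rho(u)(a)=\lambda(\ad(a)u)$, and
existence follows from the formal Darboux theorem. The identification takes
any realisation to this $\rho$, and it is Poisson because the $\rho(u)$
generate $\mathcal O$ topologically. The last assertion is clear from the
formula for $\rho$.
\end{proof}

\section{The Groenewold obstruction}

Groenewold \cite{Groenewold} and van Hove \cite{vanHove} showed that
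Dirac's rule cannot hold for all observables on $\R^{2n}$. The problem of
finding the largest subalgebras on which it can hold is surveyed in
\cite{GGT}, and Gotay \cite{Gotay} solved it, in terms of operators, for
polynomials on the plane. Etingof and Kazhdan \cite{EtiKaz} gave the plane,
with all its symplectomorphisms, as a homogeneous space with no equivariant
quantisation, and asked which Poisson homogeneous spaces have one. We need
a version of Groenewold's example in which the constant function is
replaced by a variable.

\begin{definition}
Give $\C[x,y]$ the Poisson bracket with $\{x,y\}=1$. A \textbf{Groenewold
algebra} in $\PP(V)$ is the image of a Lie algebra homomorphism of the form
\[
\C[x,y]\to\PP(V),\qquad F\mapsto z\,F(f,g),
\]
where $z,f,g\in\PP(V)$ and $z(0)\neq0$.
\end{definition}

There are two basic transitive algebras which contain a Groenewold algebra.
We call them the \textbf{Cartan algebras}.
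\begin{itemize}
\item \emph{Hamiltonian type}: $\PP(V)$ itself, with $V\ne0$.
\item \emph{Contact type}: let $m\ge1$, and give
$\C\fps{t,x_1,y_1,\dots,x_m,y_m}$ the contact bracket
\[
[h,h']=\{h,h'\}+(h-\tfrac12\mathcal Eh)\,\partial_th'
-\partial_th\,(h'-\tfrac12\mathcal Eh'),
\]
where the Poisson bracket and the Euler field $\mathcal E$ involve only the
$x_i,y_i$. For $c\neq0$, the symplectisation $\C\fps{z-c,t,x_i,y_i}$ has a
non-degenerate Poisson bracket with $\{zh,zh'\}=z[h,h']$. The Cartan
algebra consists of the functions $zh$, to which one adds the constants if
a transitive algebra is wanted. We shall use the name for the algebra of
the $zh$ alone.
\end{itemize}

\begin{proposition}\label{prop:nogo}
A transitive algebra which contains a Groenewold algebra has no
quantisation modulo $\nu^3$.
\end{proposition}

\begin{proof}
We follow Groenewold's argument, with the $\nu$-adic filtration in place of
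irreducibility. Let $\phi$ be such a quantisation and put $Z=\phi(z)$,
$X=Z^{-1}\circ\phi(zf)$ and $Y=Z^{-1}\circ\phi(zg)$. Then $Z$ has zero
bracket with every $\phi(zF(f,g))$, and $[X,Y]_*=Z^{-1}$. Let $w(F)$ be $Z$
times the symmetrically ordered polynomial $F(X,Y)$. For $F,G$ of degree at
most $3$, Moyal's formula gives
\begin{equation}\label{eq:moyal}
[w(F),w(G)]_*=w(\{F,G\})+\tfrac{\nu^2}{24}P^3(F,G)\,Z^{-1}.
\end{equation}
The difference $A(F)=\phi(zF(f,g))-w(F)$ is divisible by $\nu$, and is zero
when $\deg F\le1$. If $A$ vanishes in degree $k-1$, where $k\le3$, and $F$
is homogeneous of degree $k$, then $A(F)$ has zero bracket with $X,Y,Z$,
and so with every $w(G)$.

For quadratic $F,G$ this gives $A(\{F,G\})=[A(F),A(G)]_*$. The quadratics
form a perfect Lie algebra, so $A$ is divisible there by every power of
$\nu$, and vanishes. For $G$ quadratic and $F$ cubic we now get
$A(\{G,F\})=[w(G),A(F)]_*=0$, so $A$ vanishes on cubics too. Finally,
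\[
\{x^3,y^3\}=3\{x^2y,xy^2\},\qquad P^3(x^3,y^3)=36,\qquad
P^3(x^2y,xy^2)=-12 .
\]
Applying $\phi$ to the first identity and using (\ref{eq:moyal}) gives
$3\nu^2Z^{-1}=0$, which is false modulo $\nu^3$.
\end{proof}

\section{Standard algebras}

Three kinds of Hamiltonian are known to be quantisable: functions of degree
at most one in the momenta, quadratic functions, and linear functions on a
nilpotent coadjoint orbit of a semisimple Lie algebra. The first two are
classical. For the third we use a theorem of Losev \cite{Losev}. In this
section we combine the three.

Let $R\subset\PP(V')$ be a transitive algebra. Adjoin variables $q^i,p_i$,
$1\le i\le d$, with $\{q^i,p_j\}=\delta^i_j$. The \textbf{induced algebra}
\[
\I_d(R)=\Big\{\sum_i a^i(q)\,p_i+r(q)\ :\ a^i\in\C\fps q,\ r\in R\fps q\Big\}
\]
is again transitive.

Let $\s$ be a complex semisimple Lie algebra, possibly zero, and $O$ a
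nilpotent coadjoint orbit on which it acts faithfully. Write
$J_\xi\in\PP(V_2)$ for the Taylor series of $\xi\in\s$ at a point of $O$,
in formal Darboux coordinates. Write $\PP_{\le2}(V_1)$ for the polynomials
of degree at most $2$ in $\PP(V_1)$.

\begin{definition}
A \textbf{standard algebra} is one of the form
$\I_d\big(\PP_{\le2}(V_1)\oplus J(\s)\big)$.
\end{definition}

\begin{proposition}\label{prop:standard}
Every standard algebra has a quantisation.
\end{proposition}

\begin{proof}
The algebra $\C[O]$ of regular functions is finitely generated, and its
spectrum contains $O$ as an open set. It is non-negatively graded, with
$\C$ in degree $0$, the elements of $\s$ in degree $1$, and a bracket of
degree $-1$. By \cite[Example 2.2 and Theorem 3.4]{Losev} it has a filtered
quantisation. The Rees algebra of this is a graded Noetherian
$\C[\nu]$-algebra $\A$ without $\nu$-torsion, with $\deg\nu=1$ and
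$\A/\nu\A=\C[O]$, in which $\frac1\nu$ times the commutator induces the
Poisson bracket. Thus $\A_1$ is a central extension of the Lie algebra
$\C[O]_1$, and it splits over $\s$ by Whitehead's lemma.

The maximal ideal of $\A$ at the chosen point is generated by $\nu$ and by
elements which are central modulo $\nu$, so it has the Artin--Rees property
\cite[4.2.7]{McRob}. Completion at this ideal therefore preserves the
exactness of $0\to\A\stackrel{\nu}{\to}\A\to\C[O]\to0$. By
Remark~\ref{rem:darboux} the completion of $\A$ is $W(V_2)$. We obtain a
Lie algebra homomorphism $\xi\mapsto\hat J_\xi\in W(V_2)$ with
$\hat J_\xi\equiv J_\xi \bmod\nu$.

The Moyal and Poisson brackets agree on $\PP_{\le2}(V_1)$, so
$\phi'(Q+J_\xi)=Q+\hat J_\xi$ is a quantisation of
$R=\PP_{\le2}(V_1)\oplus J(\s)$. On $\I_d(R)$ put
\[
\phi\Big(\sum a^i(q)p_i+r(q)\Big)=\sum a^i(q)p_i+\phi'(r(q)).
\]
The bracket of two terms of the second kind is $\C\fps q$-bilinear. A Moyal
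bracket involving a term of the first kind is a Poisson bracket, since the
higher terms would need three derivatives in $p$. So $\phi$ is a
quantisation.
\end{proof}

\section{Reduction}

The passage to the stabiliser of an abelian ideal, and the splitting off of
a Heisenberg ideal, are familiar steps of the orbit method in finite
dimensions; see Dixmier \cite{Dixmier} and Duflo \cite{Duflo}. We put them
in a form which applies to any transitive algebra.

\begin{definition}
A subalgebra $\bb\subset L$ is \textbf{coisotropic} if
$\bb^\perp\subset\bb$. It then contains $L_0$, so is closed and of finite
codimension. The image of a realisation of $\bb$ is the \textbf{reduced
algebra}. We call $L$ \textbf{rigid} if it has no proper coisotropic
subalgebra.
\end{definition}

\begin{lemma}\label{lem:induce}
Let $\bb\subset L$ be coisotropic of codimension $d$, with reduced algebra
$R=\rho(\bb)$. Then $L$ is conjugate to a subalgebra of $\I_d(R)$ in such a
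way that $\bb$ is given by $a^i(0)=0$ for all $i$, and $\rho$ by
$\sum a^ip_i+r\mapsto r(0)$. If $d$ is as large as possible, then $R$ is
rigid.
\end{lemma}

\begin{proof}
Choose $e_1,\dots,e_d\in\ker\lambda$ spanning a complement to $\bb$. In the
Lie algebra $\Der\C\fps q\ltimes L\fps q$ consider the automorphism
$T=\Exp(-\ad\sum q^ie_i)$. The elements
\[
\nabla_i=T\partial_i=\partial_i+e_i+O(q)
\]
commute with each other and with $Tu$ for every $u\in L$. The module
$\sum\C\fps q\nabla_i$ is therefore a subalgebra commuting with $TL$, and
it is a complement to the subalgebra $\Der\C\fps q\ltimes\bb\fps q$. It
follows that the projection
\[
\tilde u=-\sum a_u^i(q)\,\partial_i+\beta_u(q)
\]
of $Tu$ to the latter is a continuous homomorphism in $u$. At $q=0$ we have
$u=\sum a^i_u(0)e_i+\beta_u(0)$. Hence
$u\mapsto\sum a_u^ip_i+\rho(\beta_u)$ is a homomorphism $L\to\I_d(R)$ whose
value at the origin is $\lambda$. The rank of $B$ is $2d$ plus the rank of
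$B|_\bb$, so this is a realisation of $L$, and Lemma~\ref{lem:real} gives
the first assertion.

Let $\bb'\subset\bb$ be the inverse image of a coisotropic subalgebra of
$R$. It contains $\bb^\perp$, so $\bb'^\perp\subset\bb$, and hence
$\bb'^\perp\subset\bb'$. This gives the second assertion.
\end{proof}

\begin{lemma}\label{lem:abelian}
Let $L$ be rigid. Every abelian ideal of $L$ consists of constants. If
$\mathfrak n\supset\C$ is an ideal with $\mathfrak n/\C$ abelian, then $B$
is non-degenerate on $\mathfrak n\cap\ker\lambda$, and so $\mathfrak n$ has
finite dimension.
\end{lemma}

\begin{proof}
If $\mathfrak a$ is an abelian ideal, then $\mathfrak a^\perp$ is a
subalgebra containing its orthogonal $\mathfrak a+L_0$. So
$\mathfrak a^\perp=L$, which means $\mathfrak a\subset L_0$, and
$\mathfrak a\subset\C$. On $\mathfrak n$ the bracket is $B$ itself, so the
kernel of $B|_{\mathfrak n}$ is the centre of $\mathfrak n$. This is an
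abelian ideal of $L$.
\end{proof}

\begin{proposition}\label{prop:finite}
A rigid algebra of finite dimension is conjugate to a subalgebra of some
$\PP_{\le2}(V_1)\oplus J(\s)$.
\end{proposition}

\begin{proof}
We use induction on $\dim V$. Suppose first that $L/\C$ has a non-zero
abelian ideal $\mathfrak n/\C$. Put $U=\mathfrak n\cap\ker\lambda$ and
$\mathfrak l=\mathfrak n^\perp$. By Lemma~\ref{lem:abelian}, $U$ is
symplectic and $L=\mathfrak l\oplus U$. Each $v\in\mathfrak l$ preserves
$U$ and its symplectic form, so acts on $U$ as a quadratic Hamiltonian
$Q_v\in S^2U$. If $\rho$ is a realisation of $\mathfrak l$, then
\[
v+u\mapsto Q_v+u+\rho(v)
\]
is a realisation of $L$ in $\PP_{\le2}(U)+\rho(\mathfrak l)$. The algebra
$\rho(\mathfrak l)$ is rigid: the inverse image of a proper coisotropic
subalgebra would give one of $L$ on adding $U$. The induction hypothesis
applies to it.

Otherwise $L=\C\oplus\s$ with $\s$ semisimple, and by Lemma~\ref{lem:real}
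the elements of $\s$ are the linear functions on the formal orbit of
$\lambda|_\s$. Identify $\lambda|_\s$ with an element of $\s$ by the
Killing form, and let $\s_c$ be the eigenspaces of its semisimple part. The
form $B$ pairs $\s_c$ only with $\s_{-c}$, and non-degenerately when
$c\ne0$. Order $\C=\R^2$ lexicographically. Then
$\C\oplus\bigoplus_{c\ge0}\s_c$ is a coisotropic subalgebra, so it is all
of $L$. The semisimple part is therefore zero, and the orbit is nilpotent.
\end{proof}

\section{Rigid algebras of infinite dimension}

Here we use the structure theory of linearly compact Lie algebras due to
Cartan and Guillemin \cite{Guillemin1,Guillemin2}. The following statements
are also collected in \cite[Section 6]{BDK}.
\begin{itemize}
\item[(A)] Suppose a complex linearly compact Lie algebra has an open
subalgebra containing no non-zero ideal. Then its closed ideals satisfy the
descending chain condition. Each non-abelian minimal closed ideal is
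isomorphic to $S\fps{t_1,\dots,t_r}$, with $S$ simple and $r\ge0$.
\item[(B)] A continuous derivation of $S\fps{t_1,\dots,t_r}$ is the sum of
a $\C\fps t$-linear derivation and a formal vector field in the variables
$t$.
\item[(C)] A simple linearly compact Lie algebra of infinite dimension is
the algebra of all formal vector fields, of the divergence free ones (in at
least three variables), of the Hamiltonian ones, or of the contact ones (in
at least three variables). Each has a standard grading $S=\prod_iS^i$,
which starts in degree $-1$, or in degree $-2$ in the contact case. Every
continuous derivation is an inner one plus a multiple of the grading
derivation.
\end{itemize}
In the contact case $S^i$ consists of the $h$ of degree $i+2$, where
$\deg t=2$, and the grading derivation is the inner derivation $\ad 2t$. We
add an elementary observation.
\begin{itemize}
\item[(D)] If $y\ne0$ is homogeneous of negative degree, then
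$\ad y\colon S\to S$ is onto.
\end{itemize}
Indeed, in the first three cases $\ad y$ is a partial derivative, and one
integrates the vector field, a primitive of the corresponding closed form,
or the Hamiltonian. In the contact case we may take $y=1$ or $y=x_1$. Then
$\ad y$ is $\partial_t$ or $\partial_{y_1}+\frac12x_1\partial_t$, and the
latter becomes $\partial_{y_1}$ when $t$ is replaced by $t-\frac12x_1y_1$.

\begin{proposition}\label{prop:infinite}
Let $L\subset\PP(V)$ be rigid and of infinite dimension. Then, after
conjugation, $V=V_1\oplus V_2$ and $L$ has an ideal
$\Sigma\subset\PP(V_1)$ which is a Cartan algebra.
\end{proposition}

\begin{proof}
We work in $\bar L=L/\C$, to which (A) applies because of the subalgebra
$\bar L_0=L_0/\C$. There is a smallest open ideal of $\bar L$, and it is
not zero. Let $I$ be a minimal closed ideal contained in it, and
$\tilde I\subset L$ its inverse image. If $I$ had finite dimension, the
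centraliser of $\tilde I$ would be an open ideal and so would contain
$\tilde I$, contrary to Lemma~\ref{lem:abelian}. So $I$ has infinite
dimension, and by the same lemma it is not abelian. Thus
$I=S\fps{t_1,\dots,t_r}$.

We show first that $r=0$. Suppose not, and let $I_j$ consist of the series
of order at least $j$ in $t$. Let $\bb\supset I$ be the subalgebra of those
$y\in\bar L$ for which the vector field given by (B) vanishes at $t=0$. It
preserves each $I_j$, and it is proper since $I_1$ is not an ideal of
$\bar L$. For $y\notin\bb$, the map $\ad y\colon I_{j+1}\to I_j/I_{j+1}$ is
onto. Take the largest $j$ with $I_j\not\subset\bar L_0$. For
$w\in I_{j+1}$ the cocycle identity reads
\[
B([x,w],y)=B([y,w],x),\qquad x,y\in\bar L .
\]
If $y\in\bb$ the right side is zero, and taking $x\notin\bb$ gives
$B(I_j,y)=0$. If $y\notin\bb$ and $B(I_j,y)=0$, the left side is zero for
all $x$, and we get $I_j\subset\bar L_0$, which is false. So
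$\bb=I_j^\perp$. Since $I_j\subset\bb$, this subalgebra is coisotropic,
contrary to rigidity.

So $I=S$ is one of the algebras in (C). Now let $\bb$ be the subalgebra of
$\bar L$ which preserves every $S^{\ge j}=\prod_{i\ge j}S^i$. By (C),
$\bar L=S^{<0}\oplus\bb$. The restriction of $B$ to $S$ is not zero, for
otherwise $B(S,\bar L)=B([S,S],\bar L)=0$. It is a finite sum of
homogeneous cocycles $B_i$, where $B_i$ pairs $S^j$ with $S^{i-j}$. Let $k$
be the largest index with $B_k\neq0$. We claim that
\begin{equation}\label{eq:perp}
(S^{\ge k+1})^\perp=\bb .
\end{equation}
By (D), an element of $S^{\ge k+1}$ has the form $[y,w]$ with $y\in S^{-1}$
and $w\in S^{\ge k+2}$. For $x\in\bb$ we have
\[
B([y,w],x)=B(y,[w,x])+B([y,x],w)=0
\]
by the choice of $k$. For the other inclusion, note that the kernel of
$B_k$ is a graded subalgebra containing $S^i$ for all large $i$. By (D), it
would be all of $S$ if it met $S^{<0}$. So if $y\in S^{<0}$ has lowest
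non-zero component $y^i\in S^i$, there is a $w\in S^{k-i}\subset
S^{\ge k+1}$ with $B(y,w)=B_k(y^i,w)\ne0$. This proves (\ref{eq:perp}).

If $k\ge-1$, then $S^{\ge k+1}\subset\bb$ and $\bb$ is coisotropic. Hence
$k\le-2$. There are two cases.

If the grading starts in degree $-1$, then $B|_S=B_{-2}$ is a symplectic
form on $S^{-1}$, invariant under $S^0$. Only the Hamiltonian algebra has
such a form, and it is unique up to scale. So the central extension
$\Sigma=\tilde I$ is isomorphic to some $\PP(V_1)$, with $\lambda$ the
value at the origin. No $x\in\bar L$ acts on $S$ as the grading derivation,
since the cocycle identity for $x$ and $y,y'\in S^{-1}$ would give
$2B(y,y')=0$.

If $S$ is the contact algebra, the cocycle identity gives
$iB_i(h,h')=B_i(2t,[h,h'])$. So $B_i=0$ for $i<-2$, and
$B(h,h')=c\,[h,h'](0)$ with $c\ne0$. Thus $\tilde I=\C\oplus\Sigma$, where
the ideal $\Sigma=[\tilde I,\tilde I]$ is isomorphic to $S$ and
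$\lambda(h)=c\,h(0)$.

In both cases $\Sigma$ has a realisation as a Cartan algebra in some
$\PP(V_1)$, and $L$ acts on $S$ by inner derivations. Since $\Sigma$ is
perfect, $L=\Sigma+L'$, where $L'$ is the centraliser of $\Sigma$, and
$\Sigma\cap L'\subset\C$. Adding a realisation of $L'$ in $\PP(V_2)$ to
that of $\Sigma$ gives a realisation of $L$, and we conclude by
Lemma~\ref{lem:real}.
\end{proof}

\section{Quantisation of a transitive algebra}

A reduced algebra is only a subquotient of $L$. We have to show that a
Cartan algebra in it is reflected by a subalgebra of $L$ itself.

\begin{proposition}\label{prop:lift}
If a reduced algebra $R$ of $L$ has an ideal $\Sigma\subset\PP(V_1)$ which
is a Cartan algebra, then $L$ contains a Groenewold algebra.
\end{proposition}

\begin{proof}
Embed $L$ in $\I_d(R)$ as in Lemma~\ref{lem:induce}. Let $(q)$ be the
maximal ideal of $\C\fps q$. For a subspace $N\subset R\fps q$, write
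$N(0)$ for its set of values at $q=0$. The algebra $\Sigma$ is perfect and
its quotient $S$ by its centre is simple, so every proper closed ideal of
$\Sigma$ is central.

Put $N=L\cap R\fps q$. The quotient $\bb/N$ is a closed algebra of formal
vector fields vanishing at $q=0$, so its open ideals form a basis of
neighbourhoods of zero. The same is then true of its quotient $R/N(0)$.
Since $\Sigma$ has no proper open ideal, $\Sigma\subset N(0)$.

Choose $h,v\in\Sigma$ with $\{h,v\}=v\neq0$, for instance in a Groenewold
algebra, and choose $\tilde h\in N$ with $\tilde h(0)=h$. The closed
subspaces $N_k=(\ad\tilde h)^kN$ decrease, and
\[
v\in N_k(0),\qquad N_k\subset\Sigma\fps q+(q)^kR\fps q .
\]
By linear compactness, some element of $\bigcap_kN_k\subset\Sigma\fps q$
has the value $v$. So if $A=L\cap\Sigma\fps q$, the closed ideal $A(0)$ of
$\Sigma$ is not central, and $A(0)=\Sigma$.

Let $\bar A$ be the image of $A$ in $S\fps q$. We move it, one order at a
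time, until it contains $S$. Suppose that $S\subset\bar A+(q)^kS\fps q$,
which is true for $k=1$. Let $E$ be the space of homogeneous polynomials of
degree $k$ in $q$. The terms of degree $k$ of the elements of
$\bar A\cap(q)^kS\fps q$ form a closed $S$-submodule of $S\otimes E$. The
continuous dual of $S$ is a simple $S$-module of countable dimension, so
its endomorphisms are scalars. Our submodule therefore has the form
$S\otimes E'$.

Choose a complement $E''$ to $E'$. For each $u\in S$ there is a unique
$D_k(u)\in S\otimes E''$ with
\[
u+D_k(u)\in\bar A+(q)^{k+1}S\fps q .
\]
The map $D_k$ is continuous because its graph is closed, and it is a
derivation by uniqueness. Extend it $\C\fps q$-linearly. The algebra
$\Exp(-D_k)\bar A$ then satisfies our hypothesis with $k+1$ in place of
$k$. Repeating the process, we see that the convergent product
$\Psi=\Exp D_1\,\Exp D_2\cdots$ maps $S$ into the original closed algebra
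$\bar A$.

By (C), each $D_k$ is induced by a Lie algebra derivation of
$\PP(V_1)\fps q$ of the form
\[
\{u_k,\cdot\}+c_k(q)(\mathcal E-2),\qquad
u_k\in(q)^k\Sigma\fps q,\quad c_k\in(q)^k .
\]
Here $\mathcal E$ is the Euler field of $V_1$, and $c_k=0$ in the contact
case. So $\Psi$ lifts to a Lie algebra automorphism of $\PP(V_1)\fps q$ of
the form $u\mapsto\zeta\,\psi(u)$, where $\zeta\in\C\fps q$ is invertible
and $\psi$ is an automorphism of the commutative algebra. It takes a
Groenewold algebra $\{zF(f,g)\}\subset\Sigma$ to the Groenewold algebra
$\{\zeta\psi(z)\,F(\psi f,\psi g)\}$. The latter lies in $A+\C\fps q$. It
is perfect, and $\C\fps q$ is central in $\PP(V_1)\fps q$, so it lies in
$A\subset L$.
\end{proof}

We can now assemble the results.

\begin{theorem}\label{thm:formal}
For a transitive algebra $L\subset\PP(V)$ the following are equivalent.
\begin{itemize}
\item[\rm(i)] $L$ has a quantisation.
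\item[\rm(ii)] $L$ has a quantisation modulo $\nu^3$.
\item[\rm(iii)] $L$ does not contain two elements whose terms of lowest
degree are $x^3$ and $y^3$, with $x,y\in V$ and $\{x,y\}\ne0$.
\item[\rm(iv)] $L$ contains no Groenewold algebra.
\item[\rm(v)] $L$ is conjugate to a subalgebra of a standard algebra.
\end{itemize}
\end{theorem}

\begin{proof}
It is clear that (i) implies (ii). Proposition~\ref{prop:nogo} shows that
(ii) implies (iv), and Proposition~\ref{prop:standard} that (v) implies
(i).

Assume (iv), and take a coisotropic subalgebra of largest codimension $d$.
By Lemma~\ref{lem:induce}, $L$ is conjugate to a subalgebra of $\I_d(R)$
with $R$ rigid. By Propositions~\ref{prop:infinite} and~\ref{prop:lift},
$R$ has finite dimension. Proposition~\ref{prop:finite} then gives (v).

If $L$ contains a Groenewold algebra, we may subtract constants from $f$
and $g$ so that they vanish at the origin. Since $\{f,g\}=1/z$, the
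elements $zf^3$ and $zg^3$ violate (iii). So (iii) implies (iv).

Finally, assume that $L\subset\I_d(R)$ with $R$ of finite dimension, and
that (iii) fails. The terms of lowest degree of the elements of $L$ span a
Lie algebra containing $V$, $x^3$ and $y^3$. It contains $y^2$, hence
$x^2y$, and hence every $x^k$, because $\{x^k,x^2y\}=k\{x,y\}x^{k+1}$. The
restrictions of the elements of $L$ to $q=0$ form a finite dimensional
space, so only finitely many orders of vanishing occur among them. Hence
$x$ is a linear combination of the $q^i$. The same holds for $y$, so
$\{x,y\}=0$, a contradiction. Thus (v) implies (iii).
\end{proof}

\begin{remark}
The proof produces a standard algebra in which $\C\oplus J(\s)$ is rigid.
The nilpotent orbit of $\mathfrak{sl}_2$ is excluded by its Borel
subalgebra. For $\dim V=2$ there remain only the functions $a(q)p+b(q)$ and
the polynomials of degree at most $2$, in agreement with Gotay's result for
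polynomials \cite{Gotay}.
\end{remark}

\section{Quantum moment maps}

Let $(M,\omega)$ be a symplectic manifold. We consider differential star
products $u*v=\sum_r\nu^rC_r(u,v)$ with unit $1$, normalised so that
$C_1(u,v)-C_1(v,u)=\{u,v\}$. Following Gutt and Rawnsley \cite{GuttRaw}, we
call $*$ \textbf{natural} if each $C_r$ has order at most $r$ in each
argument. Let $\g$ be a Lie algebra of real functions on $M$, containing
the constants. A \textbf{quantum moment map} will mean a series of
differential operators $\mu=\Id+\sum_{r\ge1}\nu^r\mu_r$ with $\mu(1)=1$ and
\[
\mu(\xi)*\mu(\eta)-\mu(\eta)*\mu(\xi)=\nu\,\mu(\{\xi,\eta\}),
\qquad\xi,\eta\in\g .
\]
The star product is \textbf{covariant} \cite{ACMP} if one can take
$\mu=\Id$.

The derivations $\frac1\nu\ad_*\mu(\xi)$ deform the Hamiltonian vector
fields, as for the $*$-Hamiltonian actions of \cite{GuttRaw}. In
\cite{Xu,GuttRaw} the name quantum moment map is kept for the case where
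they are undeformed. That case is well understood when there is an
invariant connection \cite{Xu,GuttRaw,ReiWal,ENST}. For natural star
products it requires one \cite{GuttRaw}, which excludes all algebras of
infinite dimension and most nilpotent orbits \cite{PikTev}; Tang
\cite{Tang} gave a five dimensional transitive algebra which preserves no
star product at all. Without a connection, covariant star products were
constructed on the coadjoint orbits of nilpotent groups by Arnal and Cortet
\cite{ArnCor}, and on orbits with a real polarisation by Masmoudi
\cite{Masmoudi}. Losev \cite{Losev} treats complex semisimple groups
algebraically. We know of no earlier criterion covering transitive algebras
of arbitrary dimension.

Assume that the differentials of the elements of $\g$ span every cotangent
space. For $m\in M$, the closure $L_m$ of the complex span of their Taylor
series at $m$ is a transitive algebra.

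\begin{definition}
Such an algebra $\g$ is \textbf{homogeneous} if the local Hamiltonian flow
$\varphi_t$ of each of its elements satisfies
$\varphi_t^*L_{\varphi_t(m)}=L_m$.
\end{definition}

\begin{remark}
This holds if $\g$ is stable under the flows, and if $\g$ has finite
dimension. It also holds if $M$, $\omega$ and the elements of $\g$ are real
analytic. In that case the $k$-jet at $m$ of $\varphi_t^*\eta$ is analytic
in $t$, and all its derivatives at $t=0$ are $k$-jets of elements of $\g$.
\end{remark}

Let $\g$ be homogeneous and $M$ connected and simply connected. Fix
$o\in M$, and suppose that $L_o$ has a quantisation
$\phi\colon L_o\to W=W(V)$. We shall transport $\phi$ over $M$ to obtain a
flat bundle of Weyl algebras, and then apply the method of Fedosov
\cite{Fedosov}. We filter $W$ by giving $V$ degree $1$ and $\nu$ degree
$2$. The filtration is by the powers of the maximal ideal, so it is
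preserved by automorphisms.

Let $\G$ be the set of germs at $o$ of finite composites of local flows of
elements of $\g$. A family in $\G$ is called smooth if it is obtained by
varying the times of the flows smoothly. Each $\Phi\in\G$ with $\Phi(o)=m$
gives a map $\phi\circ\Phi^*\colon L_m\to W$. Call two such maps at $m$
equivalent if they differ by a $\C\fps\nu$-linear automorphism of $W$. The
automorphism is then unique, since the images generate $W$ topologically.

For a smooth family $\Phi_s$ we have
$\frac{d}{ds}\Phi_s^*u=\{\theta_s,\Phi_s^*u\}$, where $\theta_s$ is a
linear combination of pull-backs of the Hamiltonians of the flows. By
homogeneity the Taylor series of $\theta_s$ lies in $L_o$, so that
\begin{equation}\label{eq:transport}
\tfrac{d}{ds}\,\phi(\Phi_s^*\xi)=[\phi(\theta_s),\phi(\Phi_s^*\xi)]_*,
\qquad\xi\in\g .
\end{equation}

\begin{lemma}\label{lem:mono}
The equivalence class of $\phi\circ\Phi^*$ depends only on $\Phi(o)$. For
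two smooth families with $\Phi_s(o)=\Phi'_s(o)$, the automorphism relating
them is smooth in $s$.
\end{lemma}

\begin{proof}
Take two such families, with $s$ in a ball, and put
$\Psi_s=\Phi_s^{-1}\Phi'_s$. This family fixes $o$, so its Hamiltonians
$\theta_s$ have no linear term, and $[\phi(\theta_s),\cdot]_*$ preserves
the filtration of $W$. We can therefore integrate (\ref{eq:transport})
along rays, in each finite dimensional quotient of the filtration. This
gives $\phi\circ\Psi_s^*=\alpha_s\circ\phi\circ\Psi_0^*$, with $\alpha_s$ a
smooth family of automorphisms. Now $\phi\circ\Phi_s'^*$ is equivalent to
$\phi\circ\Phi_s^*$ exactly when $\phi\circ\Psi_s^*$ is equivalent to
$\phi$. So this happens for all $s$ or for none, and in the first case the
automorphism is smooth in $s$.

Let $\tilde M$ be the set of pairs consisting of a point $\Phi(o)$ and the
class of $\phi\circ\Phi^*$. Given $m\in M$, choose elements of $\g$ whose
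differentials form a basis at $m$. Composing their flows gives a smooth
family $\Theta_{m'}$, defined for $m'$ in a ball around $m$, with
$\Theta_{m'}(m)=m'$. Every $\Phi$ with $\Phi(o)=m$ then gives a section
$m'\mapsto\Theta_{m'}\Phi$ of $\tilde M$ over this ball. These sections
fill the part of $\tilde M$ over the ball, and by the first paragraph two
of them are equal or disjoint. They make $\tilde M$ a covering of $M$, in
which smooth families give continuous paths. The covering is connected,
since the times of the flows can be reduced to zero one after the other. It
therefore has a single sheet.
\end{proof}

Cover $M$ by balls carrying smooth families $\Phi_m$ with $\Phi_m(o)=m$.
The automorphisms of Lemma~\ref{lem:mono} satisfy the cocycle condition, by
uniqueness. They define a bundle $\W$ of algebras with fibre $W$, in which
\[
a_\xi(m)=\phi(\Phi_m^*\xi),\qquad\xi\in\g,
\]
are global sections, with $[a_\xi,a_\eta]_*=a_{\{\xi,\eta\}}$. By
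(\ref{eq:transport}), over each ball there is a connection
$D=d-[\phi(\theta),\cdot]_*$ for which all the $a_\xi$ are parallel. The
difference of two such connections, and the curvature of any one, act by
continuous derivations of the fibres which annihilate a set of generators.
So $D$ is globally defined and flat.

The group of automorphisms of $W$ is the semidirect product of $Sp(V)$ and
a pro-unipotent group. Using partitions of unity one degree at a time, we
reduce the structure group of $\W$ to $Sp(V)$. The linear terms of the
$a_\xi$ identify the associated vector bundle with $T^*M\otimes\C$. Thus
$\W$ becomes the usual Weyl bundle, with fibre variables $y^i$, and
$a_\xi=\xi+y^i\partial_i\xi+\cdots$. The equations $Da_\xi=0$ in degree $0$
show that
\[
D=-\delta+D',\qquad \delta=dx^i\wedge\partial/\partial y^i,
\]
where the connection $D'$ preserves the filtration. Locally
$D'=d+[\gamma,\cdot]_*$ for some $1$-form $\gamma$ with values in $W$.

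Let $\delta^{-1}$ be Fedosov's homotopy operator. It raises the degree in
$y$ by one and satisfies
$a=a_{00}+\delta\delta^{-1}a+\delta^{-1}\delta a$, where $a_{00}$ is the
part of $a$ free of $y$ and $dx$. For $u\in C^\infty(M)\fps\nu$ put
\[
Q(u)=\sum_{k\ge0}(\delta^{-1}D')^ku .
\]
A parallel section with $a_{00}=u$ satisfies $a=u+\delta^{-1}D'a$, and so
equals $Q(u)$. Conversely, $b=DQ(u)$ satisfies $\delta^{-1}b=0$ and $Db=0$.
Hence $b=\delta^{-1}D'b$, and $b=0$ since $\delta^{-1}D'$ raises the
degree. So $Q$ is a bijection onto the algebra of parallel sections, and
$u*v=(Q(u)\circ Q(v))_{00}$ is a star product.

To see that it is natural, give $\nu^jy^\alpha$ the weight $j+|\alpha|$.
The operator $\delta^{-1}d$ differentiates once and raises the weight by
one. The operator $\delta^{-1}[\gamma,\cdot]_*$ does not differentiate
along $M$, and does not lower the weight. So the coefficient of
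$\nu^jy^\alpha$ in $Q(u)$ has order at most $j+|\alpha|$ in $u$. It
contributes to $C_r$ only when $j+|\alpha|\le r$.

Finally, put $\mu(\xi)=(a_\xi)_{00}$, so that $Q(\mu(\xi))=a_\xi$. This is
a Lie algebra homomorphism with $\mu(1)=1$ and
$\mu(\xi)\equiv\xi\bmod\nu$. Since $\phi$ is continuous, the coefficient of
$\nu^r$ in $\mu(\xi)(m)$ depends only on a jet of $\xi$ at $m$, of an order
independent of $m$. By homogeneity these jets form a vector subbundle of
the jet bundle, so the coefficient extends to a differential operator
$\mu_r$. We have constructed a quantum moment map, and this gives the main
implication in the following result.

\begin{theorem}\label{thm:global}
Let $(M,\omega)$ be a connected and simply connected symplectic manifold,
$\g$ a homogeneous Lie algebra of functions on $M$, of any dimension, and
$o$ a point of $M$. The following are equivalent.
\begin{itemize}
\item[\rm(a)] There is a natural star product on $M$ with a quantum moment
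map for $\g$.
\item[\rm(b)] There is a $\g$-covariant differential star product on $M$.
\item[\rm(c)] There are no two functions in $\g\otimes\C$ whose Taylor
series at $o$ begin with $x^3$ and $y^3$, where $x,y\in T_o^*M\otimes\C$
and $\{x,y\}\ne0$.
\end{itemize}
\end{theorem}

\begin{proof}
The algebras $\g\otimes\C$ and $L_o$ have the same $3$-jets, so (c) is
condition (iii) of Theorem~\ref{thm:formal} for $L_o$. It therefore
provides $\phi$, and (a) follows from the construction above. Given (a),
the star product $\mu^{-1}(\mu(u)*\mu(v))$ is covariant.

Given (b), the star product induces a product on Taylor series at $o$, and
by continuity covariance holds on all of $L_o$. By
Remark~\ref{rem:darboux} the resulting algebra is isomorphic to $W$, by a
map which is the identity modulo $\nu$. So $L_o$ satisfies condition (ii)
of Theorem~\ref{thm:formal}, and (c) follows.
\end{proof}

\begin{remark}
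The theorem applies to every Lie algebra of polynomials on $\R^{2n}$ which
contains the linear functions. Since all differential star products there
are equivalent, (c) decides whether the algebra has a quantum moment map
for the Moyal product. Condition (c) is automatic when $\g$ has finite
dimension, because the two cubes would generate lowest terms of every
degree. If $M$ is not simply connected, (c) is still necessary, and our
argument gives sufficiency only on the universal cover.
\end{remark}

\end{document}
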